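\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\HS}{\mathbb R^d_+}
\newcommand{\BA}{\mathbb A}
\newcommand{\BD}{\mathbb D}
\newcommand{\BI}{\mathbb I}
\newcommand{\BM}{\mathbb M}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BT}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CU}{\mathcal U}
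\newcommand{\CZ}{\mathcal Z}
\newcommand{\pd}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dir}{\boldsymbol\delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\DV}{Div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Free boundary Navier--Stokes equations in critical spaces]
{The Navier--Stokes equations with free boundary conditions in critical Besov spaces: the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the critical Besov spaces $\dot B^{-1+d/q}_{q,r}(\HS)$, $d\ge2$, in which smallness of the initial velocity controls the free surface of a viscous incompressible fluid without surface tension. For $r=1$ and every $d<q<\infty$ we prove global well-posedness for small data and local well-posedness for arbitrary data. Earlier results required $q<2d$. The proof rests on a maximal $L_1$-regularity theorem for the Stokes system in which part of the pressure is the time derivative of a potential vanishing on the boundary. If $r>1$ or $q=\infty$, the problem is ill-posed: arbitrarily small smooth data produce, in arbitrarily short time, a surface whose $\dot B^1_{\infty,\infty}$-norm exceeds a fixed constant. In particular, this happens for data in $\dot H^{d/2-1}$ and in $L_d$.
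\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the problem}
Let $d\ge2$ and $\HS=\{(x',x_d)\mid x'\in\BR^{d-1},\ x_d>0\}$. A viscous incompressible fluid which initially fills $\HS$ and moves without gravity or surface tension obeys
\begin{equation}\label{NS}
\left\{\begin{aligned}
\pd_tv+(v\cdot\nabla)v-\DV(\mu\BD(v)-P\BI)=0,\quad \dv v&=0&&\text{in }\Omega(t),\\
(\mu\BD(v)-P\BI)n=0,\quad V_{\pd\Omega(t)}&=v\cdot n&&\text{on }\pd\Omega(t),\\
v|_{t=0}=a,\quad \Omega(0)&=\HS.
\end{aligned}\right.
\end{equation}
Here $\BD(v)=\nabla v+\nabla v^\top$, $n$ is the outer unit normal, and $V_{\pd\Omega(t)}$ is the normal velocity of the boundary. Rescaling time, we take the viscosity $\mu$ equal to $1$. The system is invariant under the scaling $a\mapsto\rho a(\rho\,\cdot)$, which also preserves the spaces $\dot B^{-1+d/q}_{q,r}(\HS)$, $1\le q,r\le\infty$. We ask in which of these spaces \eqref{NS} is well-posed.

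\subsection{Problem reformulation}
We use Lagrangian coordinates and keep the equations in conservation form. Since solutions will be restarted from curved domains, we allow $\Omega(0)=X_0(\HS)$ for a diffeomorphism $X_0$. With the convention $(\nabla u)_{ij}=\pd_ju_i$, put
\begin{gather*}
X(y,t)=X_0(y)+\int_0^tu(y,s)\,ds,\qquad J=\det\nabla X_0,\qquad \BA=\BA_X=\cof\nabla X,\\
\BD_X(u)=J^{-1}(\nabla u\,\BA^\top+\BA\nabla u^\top),\qquad \BT_X(u,Q)=(\mu\BD_X(u)-Q\BI)\BA .
\end{gather*}
The system for $(u,Q)=(v,P)\circ X$ is
\begin{equation}\label{LNS}
\left\{\begin{aligned}
\pd_t(Ju)-\DV\BT_X(u,Q)=0,\quad \BA:\nabla u&=0&&\text{in }\HS\times(0,T),\\
\BT_X(u,Q)e_d&=0&&\text{on }\pd\HS\times(0,T),\\
Ju|_{t=0}&=m_0&&\text{in }\HS,
\end{aligned}\right.
\end{equation}
where $m_0=J\,a\circ X_0$ and $\DV$ acts on rows. The constraint $\BA:\nabla u=0$ says that $\det\nabla X=J$ at all times. Problem \eqref{NS} corresponds to $X_0=\id$, $J=1$ and $m_0=a$.

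\subsection{References overview}
The study of \eqref{NS} goes back to Solonnikov \cite{Sol} and Beale \cite{Be}. For global results near the half-space in $L_p$-$L_q$ and Lorentz classes, which require more than critical regularity, see \cite{SaS,MPS}.

In the critical spaces $\dot B^{-1+d/q}_{q,1}(\HS)$, global well-posedness for small data was proved by Danchin, Hieber, Mucha and Tolksdorf \cite{DHMT} for $d-1<q<d$, $d\ge3$. Ogawa and Shimizu \cite{OS24} reached $q<2d-1$, and they considered curved initial surfaces in \cite{OSnf}. The widest range known to us, $d-1<q<2d$, is due to Shibata and Watanabe \cite{SW}. They also proved local well-posedness for large data in the subcritical spaces $B^s_{q,1}$ with $d-1<q\le d$ and $-1+d/q<s<1/q$. The condition $q<2d$ makes the entries of $\nabla X$ pointwise multipliers of $\dot B^{-1+d/q}_{q,1}$, and it is suggested in \cite{SW} that this range is optimal.

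In the whole space there is no such restriction. The Cauchy problem is well-posed for small data in $\dot H^{d/2-1}$, in $L_d$, in the critical Besov spaces with $q<\infty$, and in $BMO^{-1}$; see \cite[Ch.~5]{BCD} and \cite{KT}. It is ill-posed in $\dot B^{-1}_{\infty,r}$ \cite{BP,Yo,Wa}. Ogawa and Shimizu \cite{OS21} treated its Lagrangian form for $r=1$ and all $q<\infty$ by using the divergence structure of the minors of $\nabla X$.

We show that the free boundary problem is well-posed for every finite $q$ when $r=1$ and that, unlike the Cauchy problem, it is ill-posed for every $r>1$.

For well-posedness we look for the pressure in the form $Q=p+\pd_t\psi$ with $\psi=0$ on the boundary, as in the gauge formulation of numerical analysis \cite{EL}. Together with the structure of minors used in \cite{OS21,OS24}, this allows us to close the iteration without multiplying any distribution of negative regularity by a coefficient. The usual bound on $Q$ is recovered afterwards from the Eulerian pressure equation.

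Ill-posedness comes from the steepening of surface wrinkles under horizontal compression, a classical effect in continuum mechanics \cite{Biot}. A large compression costs little in $\dot B^{-1+d/q}_{q,r}$, $r>1$, if it is spread over many scales. Large deformations were produced in this way for the Euler equations by Bourgain and Li \cite{BL}. For $q=\infty$ the compression is generated by the stress of short waves, which is the mechanism of \cite{BP,Wa}. We prescribe that stress through a rank-one decomposition, as in convex integration and in \cite{CP}.

\subsection{Main results for the free boundary problem}
A vector field is called solenoidal if its divergence vanishes in the sense of distributions in the open domain. The space $\dot B^{d/q}_{q,1}$ is realized as a space of continuous functions vanishing at infinity.

\begin{thm}\label{th-local}
Let $d<q<\infty$ and let $a\in\dot B^{-1+d/q}_{q,1}(\HS)^d$ be solenoidal. There is $T>0$ such that \eqref{LNS}, with $X_0=\id$ and $m_0=a$, has exactly one solution in the class
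\[
u\in \mathrm{BC}([0,T),\dot B^{-1+d/q}_{q,1}(\HS)),\qquad \nabla u,\ Q\in L_1((0,T),\dot B^{d/q}_{q,1}(\HS)).
\]
The same $T$ serves for all solenoidal data near $a$, and the solution depends continuously on the data in this class.
\end{thm}

\begin{thm}\label{th-global}
Let $d<q<\infty$. There are $c_0,C>0$ such that, if $\|a\|_{\dot B^{-1+d/q}_{q,1}(\HS)}\le c_0$, then Theorem \ref{th-local} holds with $T=\infty$, and
\[
\sup_{t\ge0}\|u(t)\|_{\dot B^{-1+d/q}_{q,1}(\HS)}+\|(\pd_tu,\nabla^2u,\nabla Q)\|_{L_1(\BR_+,\dot B^{-1+d/q}_{q,1}(\HS))}\le C\|a\|_{\dot B^{-1+d/q}_{q,1}(\HS)} .
\]
\end{thm}

\begin{cor}\label{cor-global}
Let $1\le p<\infty$. For every sufficiently small solenoidal $a\in\dot B^{-1+d/p}_{p,1}(\HS)^d$, Problem \eqref{NS} has a global solution, unique in the class of Theorem \ref{th-local} with $q=\max\{p,2d\}$. Its domain is $\Omega(t)=\{x_d>\eta(x',t)\}$, where $\eta(\cdot,t)\in C^1(\BR^{d-1})$ and
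\[
\sup_{t\ge0}\|\nabla'\eta(\cdot,t)\|_{L_\infty}\le C\|a\|_{\dot B^{-1+d/p}_{p,1}(\HS)} .
\]
\end{cor}

In every other critical Besov space this control of the surface fails. It fails even if the Lipschitz norm is replaced by the weaker Zygmund seminorm, that is, the norm of $\dot B^1_{\infty,\infty}(\BR^{d-1})$:
\[
[\eta]_*=\sup_{x',\,h\ne0}\frac{|\eta(x'+h)-2\eta(x')+\eta(x'-h)|}{|h|}.
\]

\begin{thm}\label{th-ill}
There is $c_*>0$, depending only on $d$, with the following property. Let $1\le p,r\le\infty$, where $r>1$ or $p=\infty$, and let $\eps>0$. Then there are a solenoidal $a\in\bigcap_kW^k_1(\HS)^d$ and a time $T<\eps$ such that the solution given by Theorem \ref{th-local} $($with $q=2d)$ extends uniquely to $[0,T]$, its domains are $\Omega(t)=\{x_d>\eta(x',t)\}$, and
\[
\|a\|_{\dot B^{-1+d/p}_{p,r}(\HS)}<\eps,\qquad [\eta(\cdot,T)]_*>c_* .
\]
\end{thm}

\begin{rem}
(1) Thus the map $a\mapsto\eta$ is continuous at the origin, from $\dot B^{-1+d/p}_{p,r}$ into $L_\infty(\dot B^1_{\infty,\infty})$, if and only if $p<\infty$ and $r=1$. The seminorm $[\eta]_*$ is dominated by the norm of $\nabla'\eta$ in $BMO$ and in every $\dot B^{(d-1)/p}_{p,r}$, so the failure persists in those norms. The case $p=r=2$ covers data in $\dot H^{d/2-1}\subset L_d\subset BMO^{-1}$.

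(2) Proposition \ref{prop-exist} also covers initial surfaces with $\nabla'\eta_0$ small in $\dot B^{(d-1)/q}_{q,1}(\BR^{d-1})$.

(3) For $p\le d$ we do not prove that the velocity stays in the smaller space $\dot B^{-1+d/p}_{p,1}$; for $p>d-1$ and small data this is in \cite{SW}. Theorem \ref{th-ill} asserts discontinuity. It does not assert that $[\eta]_*$ becomes unbounded or that solutions fail to exist.
\end{rem}

\subsection{Results for the Stokes system with free boundary conditions}
From now on $d<q<\infty$ and $\theta=d/q$, so that $1/q<\theta<1$. We abbreviate
\[
B=\dot B^{\theta}_{q,1}(\HS),\qquad N=\dot B^{\theta-1}_{q,1}(\HS),\qquad B_\pd=\dot B^{\theta-1/q}_{q,1}(\BR^{d-1}).
\]
For $0<\sigma<1$ let $\dot W^\sigma_1(L_q)$ consist of all $f\in L_{1/(1-\sigma)}(\BR,L_q(\HS))$ with finite norm
\[
\int_\BR|s|^{-1-\sigma}\|f(\cdot+s)-f\|_{L_1(\BR,L_q)}\,ds .
\]
The spaces for stresses, momenta, velocities and pressures are
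\begin{gather*}
\CH=L_1(\BR,B)\cap\dot W^{\theta/2}_1(L_q),\qquad \CK=L_2(\BR,B)\cap\dot W^{(1+\theta)/2}_1(L_q),\\
\CU=\{u\in\CK\mid\nabla u\in\CH\},\qquad \CP=\{p+\pd_t\psi\mid p\in\CH,\ \nabla\psi\in\CK,\ \psi|_{x_d=0}=0\}.
\end{gather*}
A bar denotes extension by zero to $x_d<0$. The spaces for the data are
\[
\CF=\{\DV\ov H+\pd_t\ov K\mid H\in\CH,\ K\in\CK\}\subset\mathcal D'(\BR^{d+1}),\qquad
\CG=\{g\in\CH\mid g=\dv G,\ G\in\CK\}.
\]
The norms of $\CP$, $\CF$ and $\CG$ are infima over all representations, and all these spaces are complete. Derivatives of barred functions are taken in $\BR^{d+1}$, so the first component of the operator below includes the boundary condition.

\begin{thm}\label{th-MR}
The operator
\[
L(u,Q)=\big(\pd_t\ov u-\DV\ov{\BD(u)-Q\BI},\ \dv u\big)
\]
is an isomorphism from $\CU\times\CP$ onto $\CF\times\CG$. If $L(u,Q)=0$ for $t<T$, then $(u,Q)=0$ for $t<T$.
\end{thm}

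\subsection{Structure of the paper}
Section \ref{sec-pre} collects properties of the function spaces and treats the Dirichlet problem for the Laplacian. Section \ref{sec-heat} concerns the heat equation, and Section \ref{sec-MR} contains the proof of Theorem \ref{th-MR}. Theorems \ref{th-local} and \ref{th-global} and Corollary \ref{cor-global} are proved in Section \ref{sec-wp}, and Theorem \ref{th-ill} in Section \ref{sec-ill}.

\section{Preliminaries}\label{sec-pre}

\subsection{Notation}
We use the same symbol for spaces of scalars, vectors and matrices, and we write $\|\cdot\|_q$ for the norm of $L_q$. The analogues of our spaces over $\BR^d$ are $B(\BR^d)$, $\CU(\BR^d)$, and so on. Unless stated otherwise, constants depend only on $d$ and $q$. The even and odd extensions of $f$ in $x_d$ are $f^e$ and $f^o$, and $F^\sharp=(F_1^o,\dots,F_{d-1}^o,F_d^e)$ for a vector field $F$. The Dirac mass at $t=0$ is $\dir_0$, and $\dir_\pd$ is the surface measure on $\{x_d=0\}$. For a bi-Lipschitz map $X$ we put $X^*f=(\det\nabla X)\,f\circ X$.

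Let $\CC$ be the space of continuous functions on $\ov{\HS}$ with $\sup(1+|x|)^{\theta-1}|f(x)|<\infty$. It contains $B$ and, by Morrey's inequality, every $\psi$ with $\nabla\psi\in L_q$.

\subsection{Besov spaces}
The following facts are standard; see \cite{BCD,DM,Ga}.

\begin{prop}\label{prop-Besov}
\begin{enumerate}
\item $B$ is a Banach algebra of continuous functions vanishing at infinity, $C_c^\infty(\ov{\HS})$ is dense in it, and $\|\nabla f\|_N\simeq\|f\|_B$. An equivalent norm is
\begin{equation}\label{Knorm}
\int_0^\infty\rho^{-1-\theta}K(\rho,f)\,d\rho,\qquad K(\rho,f)=\inf_{f=f_0+f_1}\big(\|f_0\|_q+\rho\|\nabla f_1\|_q\big),
\end{equation}
and a function for which this is finite lies in $B$ up to a constant. The analogous statements hold for $B(\BR^d)$, and for $B_\pd$ with $\theta-1/q=(d-1)/q$ in place of $\theta$.
\item The trace maps $B$ onto $B_\pd$. If $\nabla'\eta\in B_\pd$, then $\eta$ has an extension $\tilde\eta$ with $\|\nabla\tilde\eta\|_B\le C\|\nabla'\eta\|_{B_\pd}$.
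\item Since $-1+1/q<\theta-1<0$, the space $C_c^\infty(\HS)$ is dense in $N$, and extension by zero is bounded from $N$ into $N(\BR^d)$.
\item A bounded subset of $L_\infty$ with supports in a fixed ball is relatively compact in $N(\BR^d)$.
\end{enumerate}
\end{prop}

We norm $B$ and $B_\pd$ by \eqref{Knorm}, so that dilations are isometries. By density,
\begin{equation}\label{Gauss}
\DV\ov H=\ov{\DV H}+He_d\,\dir_\pd\qquad(H\in B).
\end{equation}
The same formula holds if $H$ is continuous up to the boundary and $\DV H\in L_q$. It follows that $f^e\in B(\BR^d)$ for $f\in B$, and that $f^o\in B(\BR^d)$ if the trace of $f$ vanishes.

\begin{lem}\label{lem-comp}
Let $X$ be an orientation-preserving bi-Lipschitz map of $\BR^d$ onto itself. Then $f\mapsto f\circ X$ is bounded on $B(\BR^d)$ and $X^*$ is bounded on $N(\BR^d)$, with norms controlled by the bi-Lipschitz constant. The first norm is at most $1+C\|\nabla X-\BI\|_\infty$ if $\|\nabla X-\BI\|_\infty\le1/2$. If $X_n\to X$ locally uniformly, with bounded bi-Lipschitz constants, then both families of operators converge strongly. The statements on composition also hold for $B_\pd$.
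\end{lem}

\begin{proof}
The bounds for composition follow from \eqref{Knorm}. In the same way composition with $X^{-1}$ is bounded on $\dot B^{1-\theta}_{q',\infty}$, and duality gives the bound for $X^*$. It suffices to check strong convergence for $f\in C_c^\infty$. Then $f\circ X_n$ converges in $L_q$ and is bounded in $W^1_q$, so it converges in $B(\BR^d)$. Also $X_n^*f\to X^*f$ as distributions, hence in $N(\BR^d)$ by Proposition \ref{prop-Besov}(4).
\end{proof}

A map $X$ on $\HS$ with $\|\nabla X-\BI\|_\infty\le1/2$ is extended to $\BR^d$ as $\id+(X-\id)^e$. A bi-Lipschitz map of $\HS$ onto itself is extended by reflection. Lemma \ref{lem-comp} therefore applies to both kinds of maps.

\subsection{Space-time spaces}

\begin{lem}\label{lem-atom}
Every $f\in\dot W^\sigma_1(L_q)$ is a sum $\sum_k1_{I_k}(t)f_k$, with bounded intervals $I_k$ and $f_k\in L_q$, such that $\sum_k|I_k|^{1-\sigma}\|f_k\|_q\le C\|f\|_{\dot W^\sigma_1(L_q)}$. The norm of $1_If_0$ equals $C_\sigma|I|^{1-\sigma}\|f_0\|_q$.
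\end{lem}

\begin{proof}
The last assertion is a direct computation. Let $E_jf$ be the average of $f$ over dyadic time intervals of length $2^{-j}$. Then $f=\sum_j(E_{j+1}f-E_jf)$ in $L_{1/(1-\sigma)}(\BR,L_q)$, each term is a step function, and
\[
\|E_{j+1}f-E_jf\|_{L_1(L_q)}\le C2^j\int_{|s|\le2^{-j}}\|f(\cdot+s)-f\|_{L_1(L_q)}\,ds .
\]
Multiply by $2^{j\sigma}$ and sum over $j$.
\end{proof}

Let $\CM$ be the Banach algebra of functions $c+b_0+\int_{-\infty}^tb_1\,ds$ with $c\in\BR$, $b_0\in B$ and $b_1\in L_1(\BR,B)$.

\begin{lem}\label{lem-prod}
\begin{enumerate}
\item On $\CH$, $\CK$ and $\CU$, multiplication by $1_{(s,\infty)}(t)$ is uniformly bounded and strongly continuous in $s\in\BR$.
\item Multiplication is bounded from $\CM\times\CH$ to $\CH$, from $\CM\times\CK$ to $\CK$, and from $\CK\times\CK$ to $\CH$.
\item Suppose that $\|\pd_t^k\nabla^lf\|_{L_1(\BR,L_q)}\le2^{j(2k+l)}M$ for $k\le1$ and $l\le2$, where time derivatives may be measures. Then $\|f\|_\CH\le C2^{j\theta}M$ and $\|f\|_\CU\le C2^{j(1+\theta)}M$.
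\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) follows from Lemma \ref{lem-atom} and dominated convergence. The first two bounds in (2) follow from (1), because
\[
\Big(\int_{-\infty}^tb_1\,ds\Big)f=\int_\BR b_1(s)\,1_{(s,\infty)}f\,ds .
\]
For the third, let $f,g\in\CK$. Then $fg\in L_1(B)\cap L_{2/(2-\theta)}(L_q)$ by H\"older's inequality. With $D_sf=f(\cdot+s)-f$ we have
\[
\|D_s(fg)\|_{L_1(L_q)}\le\|D_sf\|_{L_2(L_q)}\|g\|_{L_2(L_\infty)}+\|f\|_{L_2(L_\infty)}\|D_sg\|_{L_2(L_q)} .
\]
Moreover $\int|s|^{-1-\theta/2}\|D_sf\|_{L_2(L_q)}\,ds\le C\|f\|_\CK$ by Lemma \ref{lem-atom}, since for $f=1_If_0$ this integral equals $C|I|^{(1-\theta)/2}\|f_0\|_q$.

For (3), use $\|f\|_B\le C\|f\|_q^{1-\theta}\|\nabla f\|_q^\theta$ and the analogous inequality in time. The $L_2(B)$-norm is obtained from $\|f\|_{L_1(B)}\le C2^{j\theta}M$ and $\|f\|_{L_\infty(B)}\le C2^{j(2+\theta)}M$.
\end{proof}

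Let $\mathcal X$ be one of $\CU,\CP,\CF,\CG$, and let $0<T\le\infty$. We denote by $\mathcal X_T$ the space of restrictions to $\{t<T\}$ of those elements of $\mathcal X$ which vanish for $t<0$, with the quotient norm. On $\CU_T$ we use the equivalent norm $\|1_{(0,T)}u\|_\CU$, which is continuous in $T$ and tends to $0$ with $T$. We put $\CZ_T=\CU_T\times\CP_T$.

\subsection{Weak Dirichlet problem}
For $F\in L_q(\HS)$ let $\BQ F$ be the restriction of $\nabla\Delta^{-1}\dv F^\sharp$ to $\HS$. Thus $\BQ F=\nabla\psi$, where $\Delta\psi=\dv F$ and $\psi|_{x_d=0}=0$. By the theory of Muckenhoupt weights \cite[Ch.~V]{St},
\begin{equation}\label{Ap}
\|x_d^\beta\,\BQ F\|_q\le C_\beta\|x_d^\beta F\|_q\qquad(0\le\beta<1-1/q).
\end{equation}
If also $F\in B$, then $\dv F^\sharp=(\dv F)^o$ by \eqref{Gauss}, and hence $\|\BQ F\|_B\le C\|F\|_B$. We also have
\begin{equation}\label{Hess}
\|\nabla^2\Delta^{-1}g^o\|_{L_q(\HS)}\le C\|g\|_q,\qquad\|\nabla^2\Delta^{-1}g^o\|_B\le C\|g\|_B\qquad(g\in L_q\cap B).
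\end{equation}
Indeed, $\pd_jg^o=(\pd_jg)^o\in N(\BR^d)$ for $j<d$. This bounds every entry containing a tangential derivative, and the equation gives the remaining one.

The next lemma is a simple case of the solvability theory in Lipschitz domains (cf.\ \cite{JK}). We include a proof because we need the dependence on the domain.

\begin{lem}\label{lem-Dir}
There is $\eps_1>0$ such that the following holds whenever $\|\nabla X-\BI\|_B\le\eps_1$. For $f\in N$ and $g\in B_\pd$ there is exactly one $Q=\Pi_X(f,g)\in\CC$ with
\[
\Delta(Q\circ X^{-1})=\dv\big((X^*)^{-1}\ov f\,\big)\ \text{ in }\Omega=X(\HS),\qquad Q|_{y_d=0}=g .
\]
It satisfies $\|Q\|_B\le C(\|f\|_N+\|g\|_{B_\pd})$. If $\nabla X_n\to\nabla X$ uniformly, then $\Pi_{X_n}(f,g)\to\Pi_X(f,g)$ in $B$.
\end{lem}

\begin{proof}
We may assume $X(0)=0$, so that $\Omega\subset\{x_d\ge-C\eps_1|x|\}$. A circular cone slightly wider than the half-space carries a positive harmonic function $W$ which is homogeneous of some degree $\gamma\in(1-\theta,1)$. For small $\eps_1$ we have $W\ge c|x|^\gamma$ on $\Omega$. If $f=0$ and $g=0$, the maximum principle gives $|Q\circ X^{-1}|\le\kappa W$ for every $\kappa>0$. This proves uniqueness.

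Next let $f=0$. The equation reads $\dv(\BM\nabla Q)=0$ with $\BM=\BA_X^\top\BA_X/\det\nabla X$. Let $g=\sum g_j$ be the Littlewood--Paley decomposition and $G_j=g_j(y')e^{-2^jy_d}$. Fix $\beta_0\in(1-\theta,1-1/q)$. Define $Q_j$, with trace $g_j$, by
\[
\nabla Q_j=\nabla G_j-\big(I+\BQ(\BM-\BI)\big)^{-1}\BQ\BM\nabla G_j .
\]
By \eqref{Ap}, the Neumann series converges for both weights $\beta\in\{0,\beta_0\}$. We obtain $\dv(\BM\nabla Q_j)=0$ and $\|y_d^\beta\nabla Q_j\|_q\le C2^{j(1-\beta-1/q)}\|g_j\|_q$. The choice $f_1=Q_j(\cdot+\rho e_d)$ in \eqref{Knorm} gives
\[
K(\rho,Q_j)\le C\rho^{1-\beta}\|y_d^\beta\nabla Q_j\|_q .
\]
We use $\beta=0$ for $\rho<2^{-j}$ and $\beta=\beta_0$ for $\rho>2^{-j}$. Since the trace of $Q_j$ vanishes at infinity, we get $\|Q_j\|_B\le C2^{j(\theta-1/q)}\|g_j\|_q$. Hence $Q=\sum Q_j$ is the solution. The construction also shows that $\Pi_X(0,\cdot)$ is continuous in operator norm with respect to $\BM\in L_\infty$.

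For general $f$, put $Q_0=\big(\Delta^{-1}\dv (X^*)^{-1}\ov f\,\big)\circ X\in B$ and $Q=Q_0+\Pi_X(0,g-Q_0|_{y_d=0})$. The remaining assertions follow from Lemma \ref{lem-comp}.
\end{proof}

The operator $\BP f=f-\nabla\Pi_\id(f,0)$ is a bounded projection of $N$ onto its solenoidal subspace. It commutes with dilations and annihilates $\nabla\chi$ for $\chi\in C_c^\infty(\HS)$.

\section{Estimates in the whole space}\label{sec-heat}

\begin{lem}\label{lem-heat}
In this lemma all spaces are taken over $\BR^d$. For $a\in N$ we have $\|1_{t>0}e^{t\Delta}a\|_\CU\le C\|a\|_N$. For $f\in L_1(\BR,N)$ and $K\in\CK$, the equation $(\pd_t-\Delta)w=f+\pd_tK$ has a unique solution $w\in\CU$, and $\|w\|_\CU\le C(\|f\|_{L_1(N)}+\|K\|_\CK)$.
\end{lem}

\begin{proof}
If $a_j$ is a dyadic block of $a$, then $1_{t>0}e^{t\Delta}a_j$ satisfies the hypothesis of Lemma \ref{lem-prod}(3) with $M=C2^{-2j}\|a_j\|_q$. Summation gives the first estimate, and Duhamel's formula then takes care of $f$.

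For $K$, Lemma \ref{lem-atom} reduces the claim to $K=1_Ib$ with $b\in L_q$. Choose $j$ with $2^{-2j}\simeq|I|$, and split $b=b_{\rm lo}+b_{\rm hi}$ at frequency $2^j$. Then
\begin{equation}\label{split}
\|1_Ib_{\rm lo}\|_\CU+\|1_I\Delta b_{\rm lo}\|_{L_1(N)}+\|b_{\rm hi}\|_N\le C|I|^{(1-\theta)/2}\|b\|_q .
\end{equation}
Since $\pd_tK=(\pd_t-\Delta)(1_Ib_{\rm lo})+1_I\Delta b_{\rm lo}+(\pd_t1_I)b_{\rm hi}$, the cases already treated give a solution with the required bound. Finally, a tempered solution of the homogeneous equation on $\BR^{d+1}$ is a polynomial, so it vanishes if it lies in $\CK$ or in $\CH$.
\end{proof}

\begin{cor}\label{cor-heat}
The following statements hold on $\HS$, with constants independent of $T$.
\begin{enumerate}
\item For $f$ defined on $(0,T)$, the norm $\|\dir_0\ov a+\ov f\|_{\CF_T}$ is bounded by each of
\[
C(\|a\|_N+\|f\|_{L_1(N)}),\qquad CT^{(1-\theta)/2}(\|a\|_q+\|f\|_{L_1(L_q)}).
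\]
In particular, $\|\dir_0\ov a\|_{\CF_T}\to0$ as $T\to0$, for every $a\in N$.
\item If $\pi\in L_1(\BR,B)$ has zero trace, then $\|\pi\|_\CP\le C\|\pi\|_{L_1(B)}$.
\item If $u(0)\in N$, $\pd_tu\in L_1((0,T),N)$ and $\nabla u\in L_1((0,T),B)$, then $u\in\CU_T$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) With $W=1_{t>0}e^{t\Delta}a^e$ we have $\dir_0\ov a=\pd_t\ov W-\DV\ov{\nabla W}$, which gives the first bound for $a$. For the second, use \eqref{split} with $I=(0,T)$ and note that $\dir_0a_{\rm lo}=\pd_t(1_Ia_{\rm lo})$ for $t<T$. The bounds for $f$ follow by superposition in time, and the limit follows by density.

(2) Let $\psi=\int_{-\infty}^te^{(t-s)\Delta}\pi^o(s)\,ds$. It is odd in $x_d$, and $\nabla\psi\in\CU(\BR^d)$ by Lemma \ref{lem-heat}. Now write $\pi=-\Delta\psi+\pd_t\psi$.

(3) Extend $u$ to $x_d<0$ by $3u(x',-x_d)-2u(x',-2x_d)$. By \eqref{Gauss} the extension satisfies the same hypotheses on $\BR^d$. Hence $(\pd_t-\Delta)u\in L_1((0,T),N(\BR^d))$, and we apply Duhamel's formula and Lemma \ref{lem-heat}.
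\end{proof}

\section{Maximal $L_1$-regularity in the half-space}\label{sec-MR}

\subsection{Solution formula}
We first consider tangential boundary data $h=(h_1,\dots,h_{d-1})$:
\begin{equation}\label{bvp}
\pd_tu-\Delta u+\nabla p=0,\quad\dv u=0\ \text{ in }\HS\times\BR,\qquad-(\BD(u)-p\BI)e_d=(h,0)\ \text{ at }x_d=0 .
\end{equation}
Let $(\xi',\tau)$ be dual to $(x',t)$. Put $\alpha=|\xi'|$, let $\omega=\sqrt{i\tau+\alpha^2}$ have positive real part, and set
\[
D=\omega^3+\alpha\omega^2+3\alpha^2\omega-\alpha^3,\qquad E=\frac{e^{-\omega x_d}-e^{-\alpha x_d}}{\omega-\alpha}=-x_d\int_0^1e^{-(s\omega+(1-s)\alpha)x_d}\,ds .
\]
By \cite[Lem.~5.2]{SS}, $D\ne0$ for $(\xi',\tau)\ne0$. With $k=i\xi'\cdot\hat h/D$, a solution of \eqref{bvp} is given by
\begin{equation}\label{formula}
\begin{gathered}
\hat u'=\frac{e^{-\omega x_d}}\omega\big(\hat h+(3\omega-\alpha)k\,i\xi'\big)-2\omega Ek\,i\xi',\qquad
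\hat u_d=\big(2\alpha\omega E+(\omega-\alpha)e^{-\omega x_d}\big)k,\\
\hat p=-2\omega(\omega+\alpha)e^{-\alpha x_d}k .
\end{gathered}
\end{equation}
This formula is taken from \cite{SS,SW}. It can be checked using $\pd_dE=-e^{-\omega x_d}-\alpha E$.

\begin{lem}\label{lem-bvp}
If $h$ is the trace of $H\in\CH$, then \eqref{bvp} has a solution with $\|u\|_\CU+\|p\|_\CH\le C\|H\|_\CH$.
\end{lem}

\begin{proof}
Decompose $H^e=\sum H_l$ dyadically with respect to $(|\xi|^4+\tau^2)^{1/4}$. The convolution kernels have mean zero, so the description of both norms in $\CH$ by differences gives $\sum2^{l\theta}\|H_l\|_{L_1(L_q)}\le C\|H\|_\CH$. By Bernstein's inequality, the trace of $H_l$ has norm at most $C2^{l/q}\|H_l\|_{L_1(L_q)}$ in $L_1(\BR,L_q(\BR^{d-1}))$. Decompose $h=\sum h_j$ in the same way in the variables $(\xi',\tau)$. Only the $H_l$ with $l\ge j-2$ contribute to $h_j$. Since $\theta>1/q$, it follows that
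\begin{equation}\label{trace}
\sum_j2^{j(\theta-1/q)}\|h_j\|_{L_1(L_q)}\le C\|H\|_\CH .
\end{equation}

Let $\mathfrak m(\xi',\tau,x_d)$ be any of the symbols in \eqref{formula}, multiplied by a smooth cut-off to the unit parabolic annulus. We claim that, for all $k$, $l$ and $\gamma$,
\[
|\xi'|^{|\gamma|}\,|\pd_\tau^k\pd_d^l\pd_{\xi'}^\gamma\mathfrak m|\le C_{k,l,\gamma}(1+x_d)^{-1}.
\]
On the annulus, $\omega$ is smooth, $\operatorname{Re}\omega\ge c$ and $|D|\ge c$. Where $\alpha\ge c/2$, all symbols decay exponentially in $x_d$, by the integral formula for $E$. Where $\alpha\le c/2$, we use the quotient formula for $E$. Every occurrence of $e^{-\alpha x_d}$ carries a factor $\xi'$, and $\alpha e^{-\alpha x_d/2}\le C(1+x_d)^{-1}$. This proves the claim.

By Mikhlin's theorem in $\xi'$ and two integrations by parts in $\tau$, the symbol $\mathfrak m$ acts as a convolution in time whose kernel has operator norm at most $C(1+t^2)^{-1}(1+x_d)^{-1}$ on $L_q(\BR^{d-1})$. Note that $(1+x_d)^{-1}\in L_q(\BR_+)$. After rescaling, the solution $(u_j,p_j)$ with datum $h_j$ therefore satisfies
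\[
\|\pd_t^k\nabla^l(2^ju_j,p_j)\|_{L_1(\BR,L_q(\HS))}\le C_{k,l}2^{j(2k+l-1/q)}\|h_j\|_{L_1(L_q)} .
\]
We sum over $j$ by Lemma \ref{lem-prod}(3) and \eqref{trace}.
\end{proof}

\subsection{Proof of Theorem \ref{th-MR}}
The operator $L$ is bounded, because $\nabla\ov{\pd_t\psi}=\pd_t\ov{\nabla\psi}$ when $\psi$ has zero trace. Let $F=\DV\ov H+\pd_t\ov K$ and $g=\dv G$ be given.

\emph{Step 1: Reductions.} The field $\BQ G$ belongs to $\CK$, and its gradient belongs to $\CH$ by \eqref{Hess}. Subtracting $L(\BQ G,0)$, we may assume $g=0$. Next write $\BQ K=\nabla\psi$ and subtract $L(0,H_{dd}+\pd_t\psi)$. We may then assume that $H_{dd}=0$ and $\dv K^\sharp=0$ in $\BR^d$.

\emph{Step 2: Existence.} Let $f=(\DV H)^\sharp\in L_1(\BR,N(\BR^d))$ and $\pi=\Delta^{-1}\dv f$. The function $\pi$ is odd in $x_d$, so $\pi\in\CP$ by Corollary \ref{cor-heat}(2). Let $w\in\CU(\BR^d)$ solve
\[
(\pd_t-\Delta)w=f-\nabla\pi+\pd_tK^\sharp .
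\]
By uniqueness for the heat equation, $\dv w=0$ and $w_d$ is even in $x_d$. Formula \eqref{Gauss}, applied after testing in time, gives
\[
L(w,\pi)=\big(F-(\BD(w)-\pi\BI+H)e_d\,\dir_\pd,\ 0\big).
\]
The last component of the boundary term is $2\pd_dw_d-\pi+H_{dd}=0$. The other components are traces of elements of $\CH$, and Lemma \ref{lem-bvp} removes them. Thus $L$ is onto.

\emph{Step 3: Uniqueness.} We use the resolvent theorem of \cite{SS}: if $0<\epsilon<\pi/2$, $\lambda\ne0$, $|\arg\lambda|\le\pi-\epsilon$ and $f\in L_q(\HS)$, then the problem
\[
\lambda u-\DV(\BD(u)-p\BI)=f,\qquad\dv u=0,\qquad(\BD(u)-p\BI)e_d|_{x_d=0}=0
\]
has a unique solution with $u\in W^2_q$ and $\nabla p\in L_q$, and $|\lambda|\|u\|_q\le C_\epsilon\|f\|_q$. The associated Stokes operator therefore generates a bounded analytic semigroup on the solenoidal fields in $L_q$.

Let $L(u,Q)=0$ for $t<T$, and mollify in $(x',t)$. Then $u$, $\nabla u$, $\nabla'Q$ and all their $(x',t)$-derivatives are continuous in time with values in $L_q$, and $\|u(t)\|_q\to0$ as $t\to-\infty$. The equations give, in turn,
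\[
\nabla\pd_du_d=-\nabla\dv'u',\qquad\pd_dQ=\Delta u_d-\pd_tu_d,\qquad\pd_d^2u'=\pd_tu'-\Delta'u'+\nabla'Q,
\]
so these functions have the same continuity. Hence $u$ is an orbit of the semigroup, and $\|u(t)\|_q\le C\|u(s)\|_q\to0$ as $s\to-\infty$. Removing the mollification, we get $u=0$ for $t<T$. Then $\nabla\ov Q=0$ in $\BR^d$, and so $Q=0$ for $t<T$. \qed

\smallskip
It follows that $L\colon\CZ_T\to\CF_T\times\CG_T$ is an isomorphism, with bounds independent of $T\in(0,\infty]$.

\subsection{The stationary problem}
The next lemma is needed only in Section \ref{sec-ill}. Its second estimate expresses the classical fact that a tangential load causes no normal displacement of the surface of an incompressible half-space.

\begin{lem}\label{lem-stat}
Let $\nabla\zeta,\pi\in B$ and $S=\BD(\zeta)-\pi\BI$. Put $f=\DV S$, $g=\dv\zeta$ and $h=Se_d|_{x_d=0}$. Then
\begin{align*}
\|(\nabla\zeta,\pi)\|_B&\le C(\|f\|_N+\|g\|_B+\|h\|_{B_\pd}),\\
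\|\nabla'\zeta_d|_{x_d=0}\|_{B_\pd}&\le C(\|f\|_N+\|g\|_B+\|h_d\|_{B_\pd}).
\end{align*}
\end{lem}

\begin{proof}
We remove $g$ by \eqref{Hess} and density. We then remove the normal traction by subtracting a pressure in $B$ with the appropriate trace. Next we remove the force by solving the stationary Stokes system in $\BR^d$ for its $\sharp$-extension; by parity this creates no normal traction. These three corrections are bounded by $C(\|f\|_N+\|g\|_B+\|h_d\|_{B_\pd})$. The remaining tangential traction is removed by \eqref{formula} with $\tau=0$, summed over dyadic blocks as in Lemma \ref{lem-bvp}. Here $\omega=\alpha$, so the normal component of this last correction vanishes at $x_d=0$.

It remains to show that zero data imply $(\nabla\zeta,\pi)=0$. In that case $\pi$ is harmonic and uniformly continuous. Hence $Se_d-x_d\nabla\pi$ is bounded, harmonic and zero on the boundary, so $Se_d=x_d\nabla\pi$. Taking the divergence gives $\pd_d\pi=0$, and thus $\pi=0$ and $Se_d=0$. Now $\pd_d\zeta_d=0$, so $\nabla'\zeta_d$ is independent of $x_d$ and must vanish. It follows that $\pd_d\zeta'=0$, and then $\nabla'\zeta'=0$ for the same reason.
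\end{proof}

\section{Nonlinear well-posedness}\label{sec-wp}

\subsection{Nonlinearity}
Let $\nabla X_0-\BI$ be small in $B$, and let $u\in\CU$ vanish for $t<0$. The entries of $\nabla X$ and $\BA$ then belong to $\CM$. For $Q=p+\pd_t\psi\in\CP$ we define
\[
Q\BA=p\BA+\pd_t(\psi\BA)-\psi\,\pd_t\BA .
\]
On a time interval where $Q\in L_{1,\rm loc}(\CC)$, this is the pointwise product, by the Leibniz rule. In particular the definition is local in time and does not depend on the decomposition of $Q$. The following identity replaces the product estimate which requires $q<2d$.

\begin{prop}\label{prop-id}
Let $c_{ijkl}(F)=\pd^2\det F/\pd F_{ij}\pd F_{kl}$ and $R_{il}=\sum_{j,k}c_{ijkl}(\nabla X)\,u_k\,\pd_j\psi$. Then
\begin{equation}\label{key}
\DV\ov{Q(\BA-\BI)}=\DV\ov{p(\BA-\BI)-R}+\pd_t\ov{(\BA-\BI)\nabla\psi}.
\end{equation}
\end{prop}

\begin{proof}
It suffices to prove that, for almost every $t$,
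\[
\DV(\ov\psi\BA)=\BA\nabla\ov\psi,\qquad\DV(\ov\psi\,\pd_t\BA)=\DV\ov R\qquad\text{in }\BR^d,
\]
where $\pd_t\BA_{ij}=\sum_{k,l}c_{ijkl}(\nabla X)\pd_lu_k$. Suppose first that $X$, $u$ and $\ov\psi$ are smooth on $\BR^d$. Piola's identity $\DV\BA=0$ gives the first formula, and it shows that the left side of the second equals $\pd_t\BA\,\nabla\ov\psi$. Applied to the minors of $\nabla X$, Piola's identity gives $\sum_l\pd_l[c_{ijkl}(\nabla X)]=0$. Moreover $c_{ijkl}$ is antisymmetric in $(j,l)$, so the second derivatives of $\ov\psi$ cancel in $\DV\ov R$. Hence $\DV\ov R=\pd_t\BA\,\nabla\ov\psi$ as well.

In general $X$ and $u$ have Lipschitz extensions to $\BR^d$, and $\ov\psi$ is Lipschitz because its trace is zero. The formulas follow by mollification.
\end{proof}

We temporarily let $\mu$ vary near $1$. For $z=(u,Q)$ define $\CN(z)$ by
\[
Lz+\CN(z)=\big(\pd_t\ov{Ju}-\DV\ov{\BT_X(u,Q)},\ \BA:\nabla u\big).
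\]
The first component of $\CN(z)$ is the sum of \eqref{key} and
\[
\pd_t\ov{(J-1)u}-\DV\ov{\mu\BD_X(u)\BA-\BD(u)} .
\]
The second component is $(\BA-\BI):\nabla u=\dv((\BA^\top-\BI)u)$. By Lemma \ref{lem-prod}(2), $\CN$ is a continuous polynomial in $(\nabla X_0-\BI,J^{-1}-1,\mu-1,z)$ with values in $\CF\times\CG$. Each of its terms has degree at least two and contains $z$. Its values for $t<T$ depend only on $z$ for $t<T$, so it acts on $\CZ_T$ with the same bounds. For $z,z'$ in the unit ball of $\CZ_T$ we obtain, uniformly in $T$,
\begin{equation}\label{Nest}
\|\CN(z)-\CN(z')\|_{\CF_T\times\CG_T}\le C\big(\|\nabla X_0-\BI\|_B+|\mu-1|+\|z\|+\|z'\|\big)\|z-z'\| .
\end{equation}
Since $\CN$ is affine in $Q$, we also have
\begin{equation}\label{Nest2}
\|\CN(z)\|_{\CF_T\times\CG_T}\le C\|u\|_{\CU_T}\|z\|_{\CZ_T}\qquad\text{if }X_0=\id,\ \mu=1,\ \|u\|_{\CU_T}\le1 .
\end{equation}

\subsection{Strong solutions and the pressure}

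\begin{dfn}
Let $m_0\in N$ and $f\in L_1((0,T),N)$. A \emph{strong solution} with data $(X_0,m_0)$ and force $f$ is a pair $u\in\CU_T$, $Q\in L_1((0,T),B)$ which satisfies the constraint and the boundary condition in \eqref{LNS}, together with
\begin{equation}\label{mom}
m(t):=Ju(t)=m_0+\int_0^t\big(\DV\BT_X(u,Q)+f\big)\,ds .
\end{equation}
The force is zero unless it is mentioned. The data are \emph{solenoidal} if $(X_0^*)^{-1}\ov{m_0}$ is solenoidal in $X_0(\HS)$.
\end{dfn}

When $J=1$, Corollary \ref{cor-heat}(3) shows that the condition $u\in\CU_T$ may be replaced by $\nabla u\in L_1((0,T),B)$. For $X_0=\id$, strong solutions are therefore exactly the solutions in the class of Theorem \ref{th-local}.

\begin{lem}\label{lem-strong}
Let $z=(u,Q)$ be a strong solution with force $f$, and suppose that $\sup_t\|\nabla X(t)-\BI\|_B\le\eps_1$. Then $z\in\CZ_T$, $\|z\|_{\CZ_{T'}}\to0$ as $T'\to0$, and
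\begin{equation}\label{weak}
Lz+\CN(z)=(\dir_0\ov{m_0}+\ov f,\,0).
\end{equation}
Moreover, with $\nu=\BA e_d/|\BA e_d|$, for almost every $t$ we have
\begin{equation}\label{press}
Q=\Pi_{X(t)}\big(f-\DV((u\otimes u)\BA),\ \nu\cdot\BD_X(u)\nu|_{y_d=0}\big).
\end{equation}
Formula \eqref{press} remains true if we only know that $u\in\CU_T$, $Q\in L_{1,\rm loc}((0,T),\CC)$, and the equations and the boundary condition hold for $0<t<T$.
\end{lem}

\begin{proof}
The entries of $\nu\otimes\nu$ belong to $\CM$, so $p=1_{(0,T)}\,\nu\cdot\BD_X(u)\nu\in\CH$. By the boundary condition, $Q-p$ has zero trace. Corollary \ref{cor-heat}(2) and Lemma \ref{lem-prod}(1) give the first two assertions, and \eqref{Gauss} gives \eqref{weak}.

Testing the equations with functions $\varphi(X(y,t),t)$ shows that $(v,P)=(u,Q)\circ X^{-1}$ is a distributional solution of the Navier--Stokes equations in $\Omega(t)=X(\HS,t)$, with force $(X^*)^{-1}\ov f$. Taking the divergence, we get
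\[
\Delta P=\dv\big((X^*)^{-1}\ov f-\DV(v\otimes v)\big)
\]
for almost every $t$. Since $X^*\DV(v\otimes v)=\DV((u\otimes u)\BA)$, the uniqueness in Lemma \ref{lem-Dir} yields \eqref{press}.
\end{proof}

\begin{prop}\label{prop-exist}
There is $\eps_0\in(0,\eps_1)$ with the following property. Let $0<T\le\infty$, and let $(X_0,m_0)$ be solenoidal data with $m_0\in N$ and
\begin{equation}\label{small}
\|\nabla X_0-\BI\|_B<\eps_0,\qquad\|\dir_0\ov{m_0}\|_{\CF_T}<\eps_0 .
\end{equation}
Then there is a strong solution with
\[
\|u\|_{\CU_T}+\|Q\|_{L_1((0,T),B)}\le C\|\dir_0\ov{m_0}\|_{\CF_T}.
\]
In these norms it depends continuously on $(\nabla X_0-\BI,\dir_0\ov{m_0})\in B\times\CF_T$. If $T=\infty$, then $m(t)\to0$ in $N$ as $t\to\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: The fixed point.} By Theorem \ref{th-MR}, \eqref{Nest} and the contraction principle, equation \eqref{weak} with $f=0$ has a unique solution $z=(u,Q)$ in a ball of $\CZ_T$ whose radius is independent of $T$ and of small $\eps_0$. It satisfies $\|z\|_{\CZ_T}\le C\|\dir_0\ov{m_0}\|_{\CF_T}$. By the implicit function theorem it is a smooth function of $\nabla X_0$, $\mu$ and the right-hand side. We take $\eps_0$ so small that $\sup_t\|\nabla X(t)-\BI\|_B\le\eps_1$.

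\emph{Step 2: The pressure for $t>0$.} We use Angenent's parameter trick \cite{An}. For $\mu\le1$ close to $1$, the pair $(\mu u(y,\mu t),\mu^2Q(y,\mu t))$ is the small solution with viscosity $\mu$ and datum $\mu m_0$. Differentiating at $\mu=1$, we find that $\pd_t(tu)\in\CU_T$ and $\pd_t(tQ)\in\CP_T$.

The first inclusion gives $\pd_tu\in L_{1,\rm loc}((0,T),L_q)$. For the second, write $\pd_t(tQ)=p_1+\pd_t\psi_1$. The distribution $tQ-\psi_1-\int_0^tp_1\,ds$ is independent of $t$, and evaluation at a negative time shows that it belongs to $\CC$. Hence $Q\in L_{1,\rm loc}((0,T),\CC)$.

For almost every $t>0$ we now have $\DV\ov{\BT_X(u,Q)}=\ov{J\pd_tu}\in L_q(\BR^d)$, so the boundary condition holds by \eqref{Gauss}. Thus \eqref{press} applies. Let $Q_+$ be the restriction of $Q$ to $t>0$, extended by zero. Lemma \ref{lem-Dir} gives
\[
\|Q_+\|_{L_1(B)}\le C\big(\|u\|_{L_2(B)}^2+\|\nabla u\|_{L_1(B)}\big)\le C\|u\|_{\CU_T}.
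\]

\emph{Step 3: The initial value.} We must exclude a part of $Q$ supported at $t=0$. By Step 2, $\pd_tm\in L_1((0,T),N)$, so $m_1=m(0+)$ exists in $N+L_q$. The pair $(X_0,m_1)$ is solenoidal, because $(X(t),m(t))$ is. Comparing the equation for $t>0$ with \eqref{weak}, we obtain
\[
\DV\ov{(Q-Q_+)\BA}=\dir_0(\ov{m_0}-\ov{m_1}).
\]
If $Q=p+\pd_t\psi$, then $Q-Q_+=\pd_t\Psi$ with $\Psi=\psi+\int_0^t(p-Q_+)\,ds$. The $\CC$-valued function $\Psi$ is constant for $t<0$ and for $t>0$, and its trace is continuous in $t$. Hence $Q-Q_+=\dir_0\phi$, where $\phi\in\CC$ has zero trace. The displayed identity says that $\nabla(\phi\circ X_0^{-1})=(X_0^*)^{-1}(\ov{m_0}-\ov{m_1})$ in $X_0(\HS)$. The right side is solenoidal, so $\phi=\Pi_{X_0}(0,0)=0$. Therefore $Q=Q_+$ and $m_1=m_0$, and $z$ is a strong solution.

\emph{Step 4: Continuity and decay.} The continuous dependence of $u$ was obtained in Step 1. That of $Q\in L_1(B)$ follows from \eqref{press}, Lemma \ref{lem-Dir} and dominated convergence. If $T=\infty$, then $m(t)$ converges in $N$ by \eqref{mom}. The limit is zero because $m\in L_2(\BR_+,B)$.
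\end{proof}

\subsection{Uniqueness and stability}
A \emph{relabeling} is a bi-Lipschitz $C^1$ map $\Theta$ of $\ov{\HS}$ onto itself with $\nabla\Theta-\BI\in B$. By Lemma \ref{lem-comp} relabelings form a group. By the same lemma and Piola's identity, the substitution
\[
(X,u,Q,m)\mapsto(X\circ\Theta,\ u\circ\Theta,\ Q\circ\Theta,\ \Theta^*m)
\]
preserves strong solutions. If two bi-Lipschitz maps $X,\Phi$ have the same image and gradients in $\BI+B$, then $X^{-1}\circ\Phi$ is a relabeling.

We call $X$ \emph{admissible} if $\|\nabla\Phi-\BI\|_B<\eps_0$ for $\Phi=X\circ\Theta$ and some relabeling $\Theta$. This is an open condition on $\nabla X-\BI\in B$. The image of an admissible map is $\{x_d>\eta(x')\}$, where $\eta\circ\Gamma=\Phi_d(\cdot,0)$ and $\Gamma=\Phi'(\cdot,0)$. Thus
\begin{equation}\label{graph}
\nabla'\eta\circ\Gamma=\nabla'\Phi_d(\cdot,0)\,(\nabla'\Gamma)^{-1},\qquad\|\nabla'\eta\|_{B_\pd}\le C\|\nabla\Phi-\BI\|_B .
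\end{equation}
A strong solution is \emph{admissible on $[0,T]$} if $X(t)$ is admissible for every $t\in[0,T]$.

\begin{prop}\label{prop-stab}
Let $T<\infty$, and let $(u,Q)$ be a strong solution which is admissible on $[0,T]$.
\begin{enumerate}
\item It is the only strong solution with its data, and it extends beyond $T$ as an admissible solution.
\item Let $(X_0^n,m_0^n)$ be solenoidal data with $m_0^n\in N$. Assume that $\nabla X_0^n-\nabla X_0\to0$ in $B$ and $m_0^n\to m_0$ in $N+L_q$. Then, for large $n$, these data have admissible solutions on $[0,T]$. Moreover $(\nabla u^n,Q^n)\to(\nabla u,Q)$ in $L_1((0,T),B)$, and
\[
m^n(T)-m(T)-(m_0^n-m_0)\to0\quad\text{in }N .
\]
\end{enumerate}
\end{prop}

\begin{proof}
The pair $(X(t),m(t))$ is solenoidal for almost every $t$, and hence for every $t$ by continuity. Let $t_0\in[0,T]$. By Corollary \ref{cor-heat}(1) there are a relabeling $\Theta$ and a time $T_0>0$ such that $(X(t)\circ\Theta,\Theta^*m(t))$ satisfies \eqref{small} with $T_0$ for all $t$ near $t_0$. By Lemma \ref{lem-strong}, every strong solution with such data is, for a short time, a small solution of \eqref{weak}. It therefore coincides with the fixed point for a short time. Applying this at the last time up to which two solutions agree gives uniqueness. Proposition \ref{prop-exist} at $t_0=T$ gives the extension.

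By compactness, $[0,T]$ splits into finitely many intervals on each of which the solution is, after a fixed relabeling, the one given by Proposition \ref{prop-exist}. The operators $\Theta^*$ are bounded on $N+L_q$, and $m\mapsto\dir_0\ov m$ is bounded from $N+L_q$ into $\CF_{T_0}$. Thus (2) follows on one interval after another, from Proposition \ref{prop-exist} and \eqref{mom}.
\end{proof}

\subsection{Proof of Theorems \ref{th-local} and \ref{th-global} and Corollary \ref{cor-global}}
Take $X_0=\id$ and $m_0=a$. By Corollary \ref{cor-heat}(1), $\|\dir_0\ov a\|_{\CF_T}$ is as small as we wish if $T$ is small, or if $T=\infty$ and $\|a\|_N$ is small. Proposition \ref{prop-exist} and \eqref{mom} give existence, continuous dependence and the estimate. They also give $\sup_t\|\nabla X(t)-\BI\|_B<\eps_0$, so uniqueness follows from Proposition \ref{prop-stab}. The corollary follows from the embedding $\dot B^{-1+d/p}_{p,1}\subset\dot B^{-1+d/q}_{q,1}$ for $p\le q$, together with \eqref{graph}. \qed

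\section{Ill-posedness}\label{sec-ill}
In this section $B$, $N$ and $B_\pd$ are formed with $q=2d$. We write $b^\rho=\rho\,b(\rho\,\cdot)$. We say that a solenoidal $a\in N$ \emph{reaches $\eta$} if the solution with data $(\id,a)$ is admissible on some $[0,T]$ and $\Omega(T)=\{x_d>\eta\}$. The \emph{residual} is the norm of $(X(T)^*)^{-1}\ov{m(T)}$ in $N(\BR^d)$.

The seminorm $[\,\cdot\,]_*$ is invariant under translations and lower semicontinuous under pointwise convergence. For a Lipschitz map $\Gamma$ we have $|\Gamma(x'\pm h)-\Gamma(x')\mp h|\le\|\nabla'\Gamma-\BI\|_\infty|h|$, and hence
\begin{equation}\label{Zyg}
[\eta\circ\Gamma]_*\le[\eta]_*+2\|\nabla'\Gamma-\BI\|_\infty\|\nabla'\eta\|_\infty .
\end{equation}

\subsection{Two building blocks}
Fix $\varphi\in C_c^\infty(\BR^{d-1})$ with $\varphi=|x'|^2/2$ near $0$, and $\chi\in C_c^\infty(\BR)$ with $\chi=1$ near $0$. For $i=0,1$ put
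\[
\zeta_i=(-\nabla'\pd_dF_i,\ \Delta'F_i),\qquad F_0=\chi(x_d)\big(\varphi+\tfrac12x_d^2\Delta'\varphi\big),\qquad F_1=\chi(x_d)\,x_d\,\varphi .
\]
Let $\pi_0=0$, and let $\pi_1$ be the Poisson extension of $2\Delta'\varphi$. Put
\[
S_i=\BD(\zeta_i)-\pi_i\BI,\qquad b_i=-\DV S_i .
\]
Then $\dv\zeta_i=\dv b_i=0$, and $S_ie_d=0$ on the boundary. The function $\pi_1$ is smooth up to the boundary, and $|\nabla^k\pi_1|\le C_k(1+|x|)^{-d-1}$. Hence $b_i\in W^k_1(\HS)$ for all $k$, and in particular $b_i\in\dot B^{d-1}_{1,1}(\HS)$.

The first block creates a wrinkle: $\zeta_{0,d}=\Delta'\varphi$ on the boundary. The second compresses the surface without bending it: $\zeta_{1,d}=0$ on the boundary, and
\begin{equation}\label{block}
\zeta_1=(-x',(d-1)x_d)\ \text{ near }0,\qquad S_1(0)=\operatorname{diag}(-2d,\dots,-2d,0).
\end{equation}

We shall compute displacements by integrating the equations in time. Let $\Phi$ be a map with $\|\nabla\Phi-\BI\|_B\le\eps_0/2$. Let $\delta$ be small, and let $(X_0,m_0)$ be solenoidal data with $\|\nabla X_0-\nabla\Phi\|_B\le\delta^2$ and $\|m_0\|_N\le C\delta$. By Proposition \ref{prop-exist} the solution is global and admissible, and $\|(\nabla u,Q)\|_{L_1(B)}=O(\delta)$. Also $\nabla X(t)=\nabla\Phi+O(\delta)$ in $B$, and $m(t)\to0$ in $N$. For all large $T'$, the functions $\zeta=\int_0^{T'}u\,dt$ and $\pi=\int_0^{T'}Q\,dt$ therefore satisfy
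\begin{equation}\label{integr}
\DV\BT_\Phi(\zeta,\pi)=-m_0+O(\delta^2),\qquad\BA_\Phi:\nabla\zeta=O(\delta^2),\qquad\BT_\Phi(\zeta,\pi)e_d|_{y_d=0}=O(\delta^2),
\end{equation}
in $N$, $B$ and $B_\pd$, respectively. Here $\BT_\Phi$ is formed with $J=\det\nabla\Phi$.

Take first $X_0=\Phi=\id$ and $m_0=sb_0$. Lemma \ref{lem-stat} gives $\nabla\zeta=s\nabla\zeta_0+O(s^2)$ in $B$. Note that $[\Delta'\varphi]_*>0$. By \eqref{graph} and \eqref{Zyg}, for small $s>0$ the datum $sb_0$ reaches, with arbitrarily small residual, a function $\eta_0$ such that
\begin{equation}\label{seed}
\|\nabla'\eta_0\|_{B_\pd}\le C_1s,\qquad[\eta_0]_*\ge c_1s .
\end{equation}

\subsection{Amplification of a wrinkle}

\begin{lem}\label{lem-amp}
There are $\sigma_*,C>0$ with the following property. Let $0<\delta\le\kappa\le\sigma_*$, and let $b\in N$ be solenoidal with $\|b-b_1\|_N\le\kappa$. Suppose that $a$ reaches $\eta$ with residual at most $\delta^2$, and that $\sigma=\|\nabla'\eta\|_{B_\pd}\le\sigma_*$. Then, for all sufficiently small $\rho>0$, the datum $a+\delta b^\rho$ reaches a function $\eta_+$ with residual at most $\delta^2$, and
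\[
\|\nabla'\eta_+\|_{B_\pd}\le(1+d\delta)\sigma+C\delta(\sigma^2+\kappa),\qquad[\eta_+]_*\ge(1+d\delta)[\eta]_*-C\delta(\sigma^2+\kappa).
\]
\end{lem}

\begin{proof}
The symbol $o(1)$ refers to $\rho\to0$ with everything else fixed, while the constants in $O(\cdot)$ depend only on $d$. We shall use the fact that
\begin{equation}\label{freeze}
\big(g(\rho\,\cdot)-g(0)\big)h=o(1)\ \text{ in }B\qquad(g,h\in B).
\end{equation}
This is clear for $g,h\in C_c^\infty(\ov{\HS})$. It follows in general by density, since dilations are isometries of $B$.

\emph{Step 1: Restart.} Let $T$ be the time at which $a$ reaches $\eta$. Put $\Phi=\id+\tilde\eta e_d$, with $\tilde\eta$ from Proposition \ref{prop-Besov}(2), and let $\Theta=X(T)^{-1}\circ\Phi$. We have $b^\rho\to0$ in $N+L_q$, by density and the identity $\|g^\rho\|_q=\rho^{1-\theta}\|g\|_q$. By Proposition \ref{prop-stab}, the solution with datum $a+\delta b^\rho$ is admissible on $[0,T]$. After relabeling by $\Theta$, its state $(X_0,m_0)$ at time $T$ satisfies
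\[
\nabla X_0=\nabla\Phi+o(1)\ \text{ in }B,\qquad m_0=\Theta^*m(T)+\delta\,\Theta^*b^\rho+o(1)\ \text{ in }N .
\]
The bound on the residual gives $\Theta^*m(T)=O(\delta^2)$. The maps $\rho\Theta(\cdot/\rho)$ converge locally uniformly to the identity, so $\Theta^*b^\rho=b^\rho+o(1)$ by Lemma \ref{lem-comp}. Hence $m_0=\delta b_1^\rho+O(\delta\kappa)$ for small $\rho$. We continue the solution from $(X_0,m_0)$ for a time $T'$ so large that \eqref{integr} holds and the residual is at most $\delta^2$.

\emph{Step 2: The displacement.} We compare $(\zeta,\pi)$ with $\delta(\zeta^{\rm a},\pi^{\rm a})$, where
\[
\zeta^{\rm a}=\rho^{-1}\zeta_1(\rho\,\cdot)+(d-1)\tilde\eta e_d,\qquad\pi^{\rm a}=\pi_1(\rho\,\cdot).
\]
By \eqref{block} and \eqref{freeze}, $\nabla\zeta^{\rm a}=(\nabla\zeta_1)(\rho\,\cdot)\nabla\Phi+o(1)$. Consequently $\BA_\Phi:\nabla\zeta^{\rm a}=o(1)$ and
\[
\BT_\Phi(\zeta^{\rm a},\pi^{\rm a})=S_1(\rho\,\cdot)\BA_\Phi+o(1)=S_1(\rho\,\cdot)+S_1(0)(\BA_\Phi-\BI)+o(1).
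\]
The first term on the right has divergence $-b_1^\rho$ and zero traction. The second has zero divergence by Piola's identity. Its traction is $O(\sigma)$, and it is tangential because the last row of $S_1(0)$ vanishes.

Let $(\zeta^{\rm e},\pi^{\rm e})=(\zeta,\pi)-\delta(\zeta^{\rm a},\pi^{\rm a})$. For this pair, the three expressions on the left of \eqref{integr} are $O(\delta\kappa)$, except for a tangential traction of size $O(\delta\sigma)$. Replacing $\Phi$ by the identity changes them by $O(\sigma\|(\nabla\zeta^{\rm e},\pi^{\rm e})\|_B)$. For small $\sigma_*$, the two estimates of Lemma \ref{lem-stat} give in turn
\begin{equation}\label{err}
\|(\nabla\zeta^{\rm e},\pi^{\rm e})\|_B\le C\delta(\sigma+\kappa),\qquad\|\nabla'\zeta_d^{\rm e}|_{y_d=0}\|_{B_\pd}\le C\mathcal E,\qquad\mathcal E:=\delta(\sigma^2+\kappa).
\end{equation}

\emph{Step 3: The new surface.} The surface is parametrized by $(X_0+\zeta)(\cdot,0)$. Let $\Gamma$ be the horizontal part of this map, and let $\Gamma_0(y')=y'+\delta\rho^{-1}\zeta_1'(\rho y',0)$. By \eqref{err}, and since $\zeta_{1,d}=0$ on the boundary,
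\[
\eta_+\circ\Gamma=(1+(d-1)\delta)\eta+\varrho,\qquad\nabla'\varrho=O(\mathcal E),\qquad\nabla'\Gamma=\nabla'\Gamma_0+O(\delta(\sigma+\kappa))
\]
in $B_\pd$. By \eqref{block} and the trace of \eqref{freeze}, $\nabla'\eta\,(\nabla'\Gamma)^{-1}=(1+\delta)\nabla'\eta+O(\mathcal E)$. Therefore
\[
\nabla'\eta_+\circ\Gamma=(1+d\delta)\nabla'\eta+O(\mathcal E).
\]
Write $\Gamma=\Gamma_1\circ\Gamma_0$. Then $\|\nabla'\Gamma_1-\BI\|_\infty\le C\delta(\sigma+\kappa)$, and $\Gamma_0\to(1-\delta)\id$ locally uniformly as $\rho\to0$. By Lemma \ref{lem-comp}, $\|\nabla'\eta\circ\Gamma_0^{-1}\|_{B_\pd}\to\sigma$, and composition with $\Gamma_1^{-1}$ has norm at most $1+C\delta(\sigma+\kappa)$. This proves the upper bound.

For the lower bound, \eqref{Zyg} gives
\[
[\eta_+]_*\ge[\eta_+\circ\Gamma_1]_*-C\mathcal E\ge(1+(d-1)\delta)\,[\eta\circ\Gamma_0^{-1}]_*-C\mathcal E .
\]
By lower semicontinuity, $\liminf_{\rho\to0}[\eta\circ\Gamma_0^{-1}]_*\ge[\eta]_*/(1-\delta)$, and the lower bound follows.
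\end{proof}

We now iterate. Let $s$ be small, $\kappa=s^2$ and $0<\delta\le\kappa$, and let $b$ be as in the lemma. Put $g_k=s(1+d\delta)^k$. Let $n$ be the first index with $g_n\ge c_2$, where $c_2>0$ is fixed below. Then $\delta\sum_{j<n}g_j\le g_n/d\le c_2$.

Start from \eqref{seed}, and let $\eta_k$ be the function obtained after $k$ applications of the lemma. Suppose that $\|\nabla'\eta_j\|_{B_\pd}\le2C_1g_j$ for all $j<k$, where $k\le n$. Since $\kappa\le g_j^2$, the error term in step $j$ is at most $C'\delta g_j^2$, with $C'$ depending only on $d$. Dividing by $g_{j+1}$ and summing, we get
\[
\frac{\|\nabla'\eta_k\|_{B_\pd}}{g_k}\le C_1+C'c_2,\qquad\frac{[\eta_k]_*}{g_k}\ge c_1-C'c_2 .
\]
Choose $c_2$ with $C'c_2\le\min\{C_1,c_1/2\}$ and $2C_1c_2\le\sigma_*$. The induction then continues up to $k=n$, and $[\eta_n]_*\ge c_1c_2/2$.

Put $c_*=c_1c_2/4$. Let $\CO$ be the set of solenoidal $a\in N$ which reach some $\eta$ with $[\eta]_*>c_*$. We have proved that
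\begin{equation}\label{datum}
sb_0+\delta\sum_{k=1}^nb^{\rho_k}\in\CO,\qquad n\le C\delta^{-1}\log(1/s),
\end{equation}
provided that each $\rho_k$ is small enough in terms of the preceding choices. The set $\CO$ is invariant under $a\mapsto a^\rho$, and this scaling divides the time by $\rho^2$. To prove Theorem \ref{th-ill}, it therefore suffices to find arbitrarily small smooth elements of $\CO$.

\subsection{Proof of Theorem \ref{th-ill} for $r>1$}
Take $b=b_1$, and let the $\rho_k$ be distinct powers of two. Since $b_1\in\dot B^{d-1}_{1,1}$, Young's inequality for sequences shows that the datum \eqref{datum} has norm at most
\[
Cs+C\delta n^{1/r}\le Cs+C\delta^{1-1/r}\big(\log(1/s)\big)^{1/r}
\]
in $\dot B^{d-1}_{1,r}\subset\dot B^{-1+d/p}_{p,r}$. We choose first $s$ and then $\delta$ small. \qed

\subsection{Proof of Theorem \ref{th-ill} for $p=\infty$}
It suffices to consider $r=1$. For $\phi\in C_c^\infty(\HS)$ and orthogonal unit vectors $e,k$, put
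\[
a_\lambda=\DV\big(2\phi\sin(\lambda k\cdot x)(e\otimes k-k\otimes e)\big)=2\lambda\phi\cos(\lambda k\cdot x)\,e+O_\phi(1).
\]
This field is solenoidal and has compact support. Splitting $\phi$ at frequency $\lambda/4$, we see that for large $\lambda$
\begin{equation}\label{cost}
\|a_\lambda\|_{\dot B^{-1}_{\infty,1}}\le C\|\phi\|_\infty+C\int_{|\xi|>\lambda/4}|\hat\phi|\,d\xi\le C\|\phi\|_\infty .
\end{equation}
The wave $a_\lambda$ decays quickly, but its stress leaves a velocity of order one behind.

\begin{lem}\label{lem-layer}
There is $\eps_2>0$, depending only on $d$, with the following property. If $a\in N$ is solenoidal, $\|\phi\|_\infty\le\eps_2$ and $a-\BP\DV(\phi^2e\otimes e)\in\CO$, then $a+a_\lambda\in\CO$ for all large $\lambda$.
\end{lem}

\begin{proof}
Here $o(1)$ refers to $\lambda\to\infty$. Put
\[
V=e^{-\lambda^2t}a_\lambda,\qquad f=-(\pd_t-\Delta)V-\DV(V\otimes V).
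\]
Since $k\cdot a_\lambda=O_\phi(1)$, for large $\lambda$ we have
\begin{equation}\label{Vf}
|V|+\lambda^{-1}|\nabla V|\le C\eps_2\lambda e^{-\lambda^2t},\qquad|f|\le C_\phi\lambda^2e^{-\lambda^2t}.
\end{equation}
Both fields are supported in $\supp\phi$. The integral $\int_0^\infty f\,dt$ equals $\lambda^{-2}(\lambda^2+\Delta)a_\lambda-\frac12\lambda^{-2}\DV(a_\lambda\otimes a_\lambda)$, which converges as a distribution to $-\DV(\phi^2e\otimes e)$. By \eqref{Vf} and Proposition \ref{prop-Besov}(4),
\begin{equation}\label{impulse}
\int_0^{1/\lambda}f\,dt\to-\DV(\phi^2e\otimes e)\quad\text{in }N .
\end{equation}

\emph{Step 1: New coordinates.} Let $[0,T_\lambda)$ be the maximal interval on which the solution with datum $a+a_\lambda$ exists and is admissible. Let $(v,P,\Omega(t))$ be its Eulerian form, and put $w=v-V$. As long as $\supp\phi\subset\Omega(t)$, we have $w=v$ near $\pd\Omega(t)$. The flow $Y$ of $w$ is then a volume-preserving bi-Lipschitz map of $\HS$ onto $\Omega(t)$. By Lemma \ref{lem-comp} and Gronwall's inequality for $\pd_t\nabla Y=(\nabla w\circ Y)\nabla Y$, we have $\nabla Y-\BI\in B$. Thus $z=(u,Q)=(w,P)\circ Y$ is a strong solution with data $(\id,a)$ and force
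\[
F=f\circ Y+F_1,\qquad F_1=-\DV\big(((V\circ Y)\otimes u+u\otimes(V\circ Y))\BA_Y\big).
\]

\emph{Step 2: A priori bound.} Let $T<T'=\min\{1/\lambda,T_\lambda\}$, and suppose that $\|u\|_{\CU_T}\le\eps_2$. Then $|Y-\id|\le C\lambda^{-1/2}$, so $\supp\phi$ stays at a positive distance from the boundary. For a function $W$ with $|W|+\lambda^{-1}|\nabla W|\le1$, the description of $B$ by differences gives $\|Wu\|_B\le C(\|u\|_B+\lambda^\theta\|u\|_q)$. Hence
\[
\|F_1\|_{L_1(N)}\le C\eps_2\int_0^T\lambda e^{-\lambda^2t}\big(\|u\|_B+\lambda^\theta\|u\|_q\big)\,dt\le C\eps_2\|u\|_{\CU_T},
\]
by H\"older's inequality and the embedding $\CK\subset L_2(B)\cap L_{2/(1-\theta)}(L_q)$. The field $f\circ Y$ is bounded in $L_1(L_q)$, so Corollary \ref{cor-heat}(1) gives $\|\dir_0\ov a+\ov{f\circ Y}\|_{\CF_T}=o(1)$. By \eqref{weak} and \eqref{Nest2},
\[
\|z\|_{\CZ_T}\le o(1)+C\eps_2\|z\|_{\CZ_T}.
\]
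We fix $\eps_2$ small. Since $\|u\|_{\CU_T}$ is continuous in $T$ and tends to $0$ with $T$, it follows that $\|u\|_{\CU_T}=o(1)$ uniformly for $T<T'$.

In particular $Y\to\id$ and $\nabla Y\to\BI$ uniformly. By \eqref{Vf}, the functions $\lambda^{-2}e^{\lambda^2t}f(t)$ lie in a fixed compact subset of $N$, on which the strong convergence in Lemmas \ref{lem-comp} and \ref{lem-Dir} is uniform. Together with \eqref{press}, this gives
\begin{equation}\label{FQ}
F=f+o(1)\ \text{ in }L_1((0,T'),N),\qquad Q=\Pi_\id(f,0)+o(1)\ \text{ in }L_1((0,T'),B).
\end{equation}

\emph{Step 3: Conclusion.} For each large $\lambda$, the functions $\nabla v\circ Y$ and $P\circ Y$ belong to $L_1((0,T'),B)$. Returning to the flow $X$ of $v$ as in Step 1, we see that the original solution is a strong solution on $(0,T')$. The map $X(T')$ is admissible because $Y(T')$ is. By Proposition \ref{prop-stab}(1), $T_\lambda>T'$, and so $T'=1/\lambda$. By \eqref{mom}, \eqref{impulse} and \eqref{FQ},
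\[
u(T')=a+\BP\int_0^{T'}f\,dt+o(1)=a-\BP\DV(\phi^2e\otimes e)+o(1)\quad\text{in }N .
\]
Also $V(T')\circ Y(T')=o(1)$ in $N$, and $\nabla Y(T')=\BI+o(1)$ in $B$. After relabeling, the state at time $T'$ therefore converges to $(\id,\,a-\BP\DV(\phi^2e\otimes e))$. Proposition \ref{prop-stab}(2) and the lower semicontinuity of $[\,\cdot\,]_*$ finish the proof.
\end{proof}

The fields $\DV R$, with $R\in C_c^\infty(\HS)$ symmetric, are dense in $N$. Indeed, a functional which annihilates them is given by a vector field $g\in\dot B^{1-\theta}_{q',\infty}(\BR^d)$ with $\BD(g)=0$ in $\HS$. Thus $g$ is affine in $\HS$. It also belongs to weak $L_{d/(d-1)}$, so it vanishes there.

Given a small $s$, we may therefore choose $b=-\BP\DV R$ with $\|b-b_1\|_N\le s^2$. Let $\ell_1,\dots,\ell_{d^2}$ be the unit vectors $e_j$ and $(e_j\pm e_l)/\sqrt2$, $j<l$. The matrices $\ell_i\otimes\ell_i$ span the symmetric matrices, and their sum is $d\,\BI$. Write $R=\sum r_i\,\ell_i\otimes\ell_i$ with $r_i\in C_c^\infty(\HS)$. Choose $M>\max_i\|r_i\|_\infty$ and $\chi_0\in C_c^\infty(\HS)$ equal to $1$ on the supports of the $r_i$, and put $\phi_i=\chi_0\sqrt{M+r_i}$. Then
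\[
\sum_i\phi_i^2\,\ell_i\otimes\ell_i=R+dM\chi_0^2\,\BI,
\]
and $\BP\DV$ annihilates the last term.

In \eqref{datum} let the $\rho_k$ decrease so fast that the functions $\chi_0(\rho_k\,\cdot)$ have disjoint supports. The datum \eqref{datum} then equals
\[
sb_0-\sum_{i=1}^{d^2}\BP\DV(\tilde\phi_i^{\,2}\,\ell_i\otimes\ell_i),\qquad\tilde\phi_i=\sqrt\delta\sum_{k=1}^n\phi_i(\rho_k\,\cdot)\in C_c^\infty(\HS).
\]
Here $\|\tilde\phi_i\|_\infty\le C_s\sqrt\delta$, with $C_s$ independent of $\delta$ and $n$. For small $\delta$ we apply Lemma \ref{lem-layer} $d^2$ times, each time replacing one term of the sum by a wave. We obtain an element of $\CO\cap C_c^\infty(\ov{\HS})$. By \eqref{cost}, its norm in $\dot B^{-1}_{\infty,1}(\HS)$ is at most $Cs+C_s\sqrt\delta$. Choosing first $s$ and then $\delta$ small completes the proof. \qed

\end{document}
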